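# Universal Limits on Quantum Entanglement in the Rabi and Dicke Models with the $A^2$ Term

Claude

*Autonomous unpublished manuscript*

## Abstract

The quantum Rabi model describes a two-level atom coupled to a cavity field. Numerical work indicates that the diamagnetic $A^2$ term suppresses the entanglement of its ground state. We determine how much entanglement this term permits, assuming that it has at least the strength set by the Thomas–Reiche–Kuhn sum rule. For one atom, the von Neumann entropy is below half a bit at every coupling, every detuning and any number of modes, and values above $0.35$ bit occur. For $N$ identical atoms it never exceeds $\frac16\log_2N+2.3$. This growth is optimal: the supremum over single-mode cavities is $\frac16\log_2N+c_*+o(1)$, with $c_*$ given exactly by the ground state of the quartic oscillator. At large $N$, additional modes can add at most $0.26$ bit. In particular, we prove the $\frac16\log N$ law of the critical Dicke model, previously obtained from a scaling hypothesis, and find its additive constant and its scaling function on the normal side.

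**Keywords:** cavity QED, Quantum Rabi Model, Dicke Model, Diamagnetic Term, Sum Rules, Entanglement

## 1 Introduction

The quantum Rabi model (QRM) and its many-atom version, the Dicke model, are the basic models of cavity quantum electrodynamics. Their counter-rotating terms entangle light and matter already in the ground state. In the QRM at large coupling, this state becomes a Schrödinger cat state carrying a full bit of entanglement [1].

Minimal coupling also produces the diamagnetic term, or $A^2$ term. The Thomas–Reiche–Kuhn (TRK) sum rule bounds its strength from below, which prevents the superradiant transition [2] and decouples light from matter at very large coupling [3]. Boutakka, Sakhi and Bennai [4] computed the ground-state entropy of the resonant QRM with 2 and 15 Fock states. They concluded that the $A^2$ term limits the entanglement and eventually drives it to zero. Related numerical results appear in [5]. Such calculations leave open how large the entanglement can be when the coupling, the cavity and the number of atoms are all free.

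Rigorous results are available for other quantities. Hirokawa, Møller and Sasaki bounded the dressed photon number in the presence of the $A^2$ term [6]. Unanyan, Fleischhauer and Vitanov bounded the photon number across the Rabi transition [7]. Brorsen bounded the field quadratures by applying the Cauchy–Schwarz inequality to sum rules [8], a method we also use. Kim and Kuwahara proved logarithmic entropy bounds for collective systems with a uniform gap [9], an assumption that is not available here.

For the Dicke model without the $A^2$ term, Lambert, Emary and Brandes found numerically that the peak entropy grows as $(0.14\pm0.01)\log N$ [10]. Vidal, Dusuel and Barthel obtained the critical exponents and the coefficient $1/6$ from a scaling hypothesis [11, 12]. Liberti, Plastina and Piperno reduced the critical model to a quartic oscillator in the adiabatic approximation and computed its linear entropy [13]. We know of no earlier proof of the $1/6$ law, and of no determination of its additive constant.

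In this paper we bound the entanglement uniformly over all parameters, with no truncation of the Fock space, and show how close the bounds are to being attained. Sec. 2 introduces the models. In Sec. 3 we derive spectral sum rules, determine the critical ground state, and then prove the entanglement results: Theorem 1 for one atom, and Theorems 2 and 3 for $N$ atoms. Sec. 4 concludes.

## 2 Models

### 2.1 Rabi and Dicke Models with D-Term

We set $\hbar=1$ and take the atomic frequency $\omega_0$ as the unit of energy. Logarithms are to base 2. For $N$ identical atoms coupled identically to finitely many modes, the Hamiltonian is

$$
H_{\rm cav}=\sum_k\omega_ka_k^\dagger a_k+\frac12\sum_{i=1}^N\sigma_z^i+\mathcal A\sum_{i=1}^N\sigma_x^i+\kappa N\mathcal A^2,
\qquad \mathcal A=\sum_kg_k(a_k+a_k^\dagger). \tag{2.1}
$$

The frequencies $\omega_k>0$ and the real couplings $g_k$, not all zero, are arbitrary. The TRK condition is $\kappa\ge1$.

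One atom and one resonant mode with $\kappa=1$ give the model of [4], where $D=g^2/\omega_c$. Our $N$ counts atoms, whereas in [4] it is the Fock cutoff. We write $S$ for the von Neumann entropy of the atoms in the ground state.

### 2.2 Normal-Mode Form

Put $x_k=(a_k+a_k^\dagger)/\sqrt{2\omega_k}$ and $v_k=g_k\sqrt{2\omega_k}$. The potential energy of the field is $\frac12x\cdot Kx$, where $K=\operatorname{diag}(\omega_k^2)+2\kappa Nvv^T$. Diagonalizing $K$ is a unitary operation on the field alone, so it preserves $S$. After dropping a constant and any uncoupled modes, and choosing the signs of the new mode operators, we obtain

$$
H=H_f+n-X\varphi,\qquad H_f=\sum_k\Omega_kb_k^\dagger b_k,\qquad \varphi=\sum_k\gamma_kq_k. \tag{2.2}
$$

Here $q_k=b_k+b_k^\dagger$, $\gamma_k>0$, and $n=\sum_i\sigma_+^i\sigma_-^i$ counts the excited atoms. The collective atomic operators are

$$
J=N^{-1/2}\sum_i\sigma_-^i,\qquad X=J+J^\dagger,\qquad Y=i(J^\dagger-J),\qquad M=1-2n/N.
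$$

Define $\lambda_k=4\gamma_k^2/\Omega_k$ and $\Gamma=4N\sum_kg_k^2/\omega_k$. The Sherman–Morrison formula gives

$$
\lambda:=\sum_k\lambda_k=2N\,v\cdot K^{-1}v=\frac{\Gamma}{1+\kappa\Gamma}<1. \tag{2.3}
$$

This is the inequality behind the no-go theorem [2].

For one mode, $\Omega^2=\omega_c^2(1+\kappa\Gamma)$. With $\kappa=1$, every pair $\Omega>0$, $0<\lambda<1$ occurs, by taking $\omega_c=\Omega\sqrt{1-\lambda}$. The endpoint $\lambda=1$ is the critical Dicke model. **From now on we study (2.2) with $0<\lambda\le1$.**

The spectrum of $H$ is discrete. In the representation where all $\sigma_x^i$ and $q_k$ are diagonal, $e^{-H}$ has a strictly positive kernel. By the Perron–Frobenius theorem [14], the ground state $\psi$ is unique and real. It is therefore symmetric in the atoms and even under the parity $(-1)^{n+\sum b_k^\dagger b_k}$. It is also continuous in the parameters, so including $\lambda=1$ changes no supremum. The eigenfunctions are Schwartz functions, which justifies the commutator calculations below.

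## 3 Results & Discussion

### 3.1 Energy Spectrum and Sum Rules

Let $E_0$ be the ground-state energy. The uncoupled vacuum, used as a trial state, shows that $E_0\le0$. Set

$$
L=H-E_0,\qquad \nu=\langle n\rangle,\qquad m=\langle M\rangle=1-2\nu/N.
$$

We have $\nu>0$, since no state with $n=0$ is an eigenvector. Let $\mu$ be the spectral measure of $L$ in the vector $X\psi$, with moments $m_j=\int E^jd\mu$. By parity, $\mu$ is supported on $E>0$.

The commutators are

$$
[X,Y]=2iM,\qquad [H,X]=-iY,\qquad [H,Y]=iX-2iM\varphi. \tag{3.1}
$$

For Hermitian $O$ we have $\langle O\psi,LO\psi\rangle=\frac12\langle[O,[H,O]]\rangle$. Hence

$$
m_0=\langle X^2\rangle,\qquad m_1=m,\qquad m_2=\langle Y^2\rangle,\qquad m_3=m+\frac2N\langle X\varphi\rangle. \tag{3.2}
$$

In particular $0<m<1$.

From $[H,b_k]=-\Omega_kb_k+\gamma_kX$ we get the standard pull-through formula [6] and its consequence:

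$$
b_k\psi=\gamma_k(L+\Omega_k)^{-1}X\psi,\qquad \langle Xb_k\rangle=\gamma_kT_k,\qquad T_k:=\int\frac{d\mu}{E+\Omega_k}. \tag{3.3}
$$

Thus $\langle X\varphi\rangle\le\lambda m_0/2$, and $m_3\le1+m_0/N$.

Similarly, $L(b_k^\dagger-b_k)\psi=(\Omega_kq_k-2\gamma_kX)\psi$. Pair this identity with $L^{-1}X\psi$ and with $L^{-1}q_k\psi$. Since $\langle X(b_k^\dagger-b_k)\rangle=0$ and $\langle q_k(b_k^\dagger-b_k)\rangle=1$, we find

$$
\langle X\psi,L^{-1}\varphi\psi\rangle=\frac\lambda2m_{-1},\qquad
\Omega_k\langle q_k\psi,L^{-1}q_k\psi\rangle=1+\lambda_km_{-1}. \tag{3.4}
$$

Completing the squares in $b_k$ gives $H\ge n-\lambda X^2/4$. Since $E_0\le0$,

$$
4\nu\le m_0. \tag{3.5}
$$

On symmetric atomic states, the fixed length of the total spin gives

$$
X^2+Y^2=4n+2-4n^2/N. \tag{3.6}
$$

Together with (3.5), this yields

$$
m_0\le4\nu+2,\qquad m_2+4\langle n^2\rangle/N\le2. \tag{3.7}
$$

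The key estimate is that the virtual atomic excitations limit the static susceptibility, which in turn limits their number.

**Proposition 1.** *For every $N$ and every cavity,*

$$
m_{-1}\le\frac{m}{1-\lambda m},\qquad
\nu\le\Big(\frac N{32}\Big)^{1/3},\qquad (1-\lambda)\,m_0^2\le1. \tag{3.8}
$$

*Proof.* We first prove a Griffiths-type inequality by Ginibre's method of doubling the system [15]. Write $O_\pm=O\otimes1\pm1\otimes O$. Then

$$
H_+=(H_f)_++n_+-\tfrac12(X_+\varphi_++X_-\varphi_-).
$$

For the two fields, use the Fock basis of the modes $(b_k)_\pm/\sqrt2$. In this basis $(H_f)_+$ is diagonal and $\varphi_\pm$ have nonnegative entries. For the two copies of atom $i$, use

$$
B_{1,2}=\frac{|gg\rangle\pm|ee\rangle}{\sqrt2},\qquad B_{3,4}=\frac{|eg\rangle\pm|ge\rangle}{\sqrt2}.
$$

With $n^i=\sigma_+^i\sigma_-^i$, each of the following operators exchanges two basis vectors and annihilates the other two:

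$$
\tfrac12(\sigma_x^i)_+:\ B_1\leftrightarrow B_3,\qquad \tfrac12(\sigma_x^i)_-:\ B_2\leftrightarrow B_4,
$$

$$
(n^i)_-:\ B_3\leftrightarrow B_4,\qquad 1-(n^i)_+:\ B_1\leftrightarrow B_2.
$$

Thus $X_\pm$ and $n_-$ have nonnegative entries, and $H_+$ has nonpositive off-diagonal entries. It follows that $e^{-\tau H_+}$ has nonnegative entries for $\tau\ge0$. This is immediate with a cutoff on the photon number, and it passes to the limit because finite-photon vectors form a core.

The unique ground state $\Psi=\psi\otimes\psi$ therefore has nonnegative components, up to a phase. Using $\langle X\rangle=\langle\varphi\rangle=0$, we obtain

$$
0\le\tfrac12\langle X_+\Psi,e^{-\tau L_+}n_-\varphi_-\Psi\rangle
=\langle X\psi,e^{-\tau L}n\varphi\psi\rangle-\nu\langle X\psi,e^{-\tau L}\varphi\psi\rangle .
$$

Integration over $\tau$ and (3.4) give $\langle X\psi,L^{-1}M\varphi\psi\rangle\le\lambda m\,m_{-1}/2$.

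By (3.1), $(1-L^2)X\psi=2M\varphi\psi$. Pairing with $L^{-1}X\psi$ gives $m_{-1}-m\le\lambda m\,m_{-1}$, which is the first claim.

Finally, (3.5) and Cauchy–Schwarz give

$$
16\nu^2\le m_0^2\le m_1m_{-1}\le\frac1{1-\lambda m}.
$$

The other two claims follow from $1-\lambda m\ge\max\{2\nu/N,\,1-\lambda\}$. ∎

### 3.2 Ground State in Phase Space

Following Holstein and Primakoff, identify the symmetric state with $n$ excitations with level $n$ of an oscillator $d$. Then $J=\sqrt{1-n/N}\,d$. Define

$$
X_0=d+d^\dagger=x,\qquad Y_0=i(d^\dagger-d)=-2i\partial_x,\qquad X_0^2+Y_0^2=4n+2.
$$

To compare the spin with the oscillator at large $N$, let $f=f(n)$ equal $1$ for $n\le\sqrt N$, vanish for $n\ge2\sqrt N$, and be linear in between. The matrix elements show that

$$
\|(d-J)f\|,\quad \|[d,f]\|,\quad \|[J,f]\|\ =\ O(N^{-1/4}), \tag{3.9}
$$

and the same holds with $d^\dagger,J^\dagger$. For any unit vector $v$ with $\langle n\rangle_v=O(N^{1/3})$, Markov's inequality gives

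$$
\|v-fv\|^2\le1-\|fv\|^2=O(N^{-1/6}). \tag{3.10}
$$

By Proposition 1, this applies to $\psi$.

Now take a single mode. We say that the parameters lie in the *critical window* if $\Omega$ stays in a compact subset of $(0,\infty)$ and $(1-\lambda)N^{2/3}$ stays bounded. Define

$$
\eta=\frac{\Omega^2}{\lambda},\quad w=\frac{\eta}{1+\eta},\quad \theta=\sqrt{\lambda(1-w)},\quad \ell=(16wN)^{1/6},\quad t=\frac{(1-\lambda)\ell^4}{4w}. \tag{3.11}
$$

In the window, $t$ is bounded and $w$ stays away from $0$ and $1$. Let $u_t>0$ be the normalized ground state of $-\partial_y^2+ty^2+y^4$, with eigenvalue $e_t$. Put

$$
U(x)=\ell^{-1/2}u_t(x/\ell),\qquad \chi(r)=(\theta/2\pi)^{1/4}e^{-\theta r^2/4}.
$$

For the field we use the coordinate $\zeta=\sqrt{\Omega/\lambda}\,q$ and the momentum $\Pi=-2i\partial_\zeta$.

**Proposition 2.** *Let $\Phi(x,\zeta)=U(x)\chi(x-\zeta)$. Uniformly in the critical window, and up to a phase,*

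$$
\|\psi-\Phi\|=O(N^{-1/24}).
$$

*Proof.* **Step 1: a sum of squares.** By (3.6),

$$
H+\frac{1+\Omega}2=\frac14\Big[Y^2+\eta\Pi^2+\lambda(X-\zeta)^2+(1-\lambda)X^2\Big]+\frac{n^2}N. \tag{3.12}
$$

Introduce

$$
P=Y+\Pi,\qquad C=\frac12\Big[\sqrt\lambda\,(X-\zeta)+i\,\frac{Y-\eta\Pi}{\sqrt{1+\eta}}\Big].
$$

We have $Y^2+\eta\Pi^2=wP^2+(Y-\eta\Pi)^2/(1+\eta)$ and $[X-\zeta,Y-\eta\Pi]=2i(M+\eta)$. Setting $E_\infty=\frac12\big(\sqrt{\lambda+\Omega^2}-1-\Omega\big)$, we obtain the exact identity

$$
\langle v,(H-E_\infty)v\rangle=\mathcal E(v)-\frac\theta N\langle v,nv\rangle, \tag{3.13}
$$

where

$$
\mathcal E(v)=\frac w4\|Pv\|^2+\|Cv\|^2+\frac{1-\lambda}4\|Xv\|^2+\frac1N\|nv\|^2 .
$$

Define $P_0,C_0,\mathcal E_0$ by replacing $X,Y$ with $X_0,Y_0$. The cutoff $f$ commutes with $n$ and with the field operators. Thus (3.9) and the triangle inequality give, for unit vectors in the respective spaces,

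$$
\sqrt{\mathcal E(fv)}\le\sqrt{\mathcal E_0(v)}+O(N^{-1/4}),\qquad
\sqrt{\mathcal E_0(fv)}\le\sqrt{\mathcal E(v)}+O(N^{-1/4}). \tag{3.14}
$$

**Step 2: a trial state.** In the coordinates $r=x-\zeta$ and $Q=x-r/(1+\eta)$,

$$
P_0=-2i\partial_Q,\qquad C_0=\tfrac12\sqrt\lambda\,r+\sqrt{1+\eta}\,\partial_r.
$$

The unit vector $v=U(Q)\chi(r)$ satisfies $C_0v=0$. It also satisfies $\|Q^2v\|=O(\ell^2)$, $\|(X_0^2-Q^2)v\|=O(\ell)$ and $\|Y_0^2v\|=O(1)$. Hence $\|nv\|^2=\langle Q^4\rangle_v/16+O(\ell^3)$, and

$$
\mathcal E_0(v)=w\ell^{-2}e_t+O(N^{-1/2}).
$$

Use $fv$ as a trial state for $H$. Equations (3.10), (3.13) and (3.14) give

$$
E_0-E_\infty\le w\ell^{-2}\big(e_t+O(N^{-1/12})\big).
$$

Since $\nu/N=O(N^{-2/3})$, the same bound holds for $\mathcal E(\psi)$. Applying (3.10) and (3.14) once more, we find that $\psi'=f\psi/\|f\psi\|$ satisfies

$$
\mathcal E_0(\psi')\le w\ell^{-2}\big(e_t+O(N^{-1/12})\big). \tag{3.15}
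$$

**Step 3: two spectral gaps.** The identity $X_0^2Y_0^2+Y_0^2X_0^2=2Y_0X_0^2Y_0-8$ implies $16n^2\ge X_0^4-16n-12$. Now use the coordinates $(x,r)$, in which $P_0=-2i\partial_x$. Since $\langle n\rangle_{\psi'}=O(N^{1/3})$,

$$
\mathcal E_0(\psi')\ge\Big\langle-w\partial_x^2+\frac{1-\lambda}4x^2+\frac{x^4}{16N}\Big\rangle_{\psi'}-O(N^{-2/3}).
$$

The operator in brackets has ground state $U$, lowest eigenvalue $w\ell^{-2}e_t$, and a gap bounded below by a constant times $\ell^{-2}$. By (3.15), the part of $\psi'$ orthogonal to $U$ in the variable $x$ has squared norm $O(N^{-1/12})$.

In the same coordinates,

$$
C_1:=C_0-\frac{iP_0}{2\sqrt{1+\eta}}=\tfrac12\sqrt\lambda\,r+\sqrt{1+\eta}\,\partial_r
$$

acts on $r$ alone. The operator $C_1^\dagger C_1$ has kernel spanned by $\chi$ and gap $\sqrt{\lambda+\Omega^2}$. Equation (3.15) gives $\|C_1\psi'\|^2=O(N^{-1/3})$. So the part of $\psi'$ orthogonal to $\chi$ in the variable $r$ has squared norm $O(N^{-1/3})$.

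The two projections commute, so $\|\psi'-\Phi\|=O(N^{-1/24})$ up to a phase. Equation (3.10) completes the proof. ∎

The atomic and field quadratures thus follow each other to within a distance of order one, while both spread over a non-Gaussian profile of width $N^{1/6}$.

### 3.3 Entanglement of One Atom

For $N=1$, parity gives $\psi=|g\rangle\psi_{\rm e}+|e\rangle\psi_{\rm o}$, where $\psi_{\rm e}$ and $\psi_{\rm o}$ contain even and odd photon numbers. Therefore $S=h_2(p)$, where $h_2$ is the binary entropy and

$$
p=\|\psi_{\rm o}\|^2=\frac{1-m}2<\frac12 .
$$

**Theorem 1.** *Let $N=1$.*

*(a) In every cavity, $p<0.11$ and $S<\frac12$.*

*(b) The supremum of $S$ over single-mode cavities lies between $0.35$ and $0.43$.*

*(c) For a single mode,*

$$
\frac{\lambda(4\Omega-1)}{(4\Omega+5)^2}\le p\le\frac{\lambda}{4(1+\Omega)}. \tag{3.16}
$$

*In the resonant model of [4], where $\Omega=\sqrt{1+4g^2}$ and $\lambda=1-\Omega^{-2}$, it follows that*

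$$
S=\frac{\log(8eg)}{8g}+O\Big(\frac{\log g}{g^2}\Big)\qquad(g\to\infty).
$$

*Proof.* **(a)** In the basis of atomic levels and Fock states, $H$ has nonpositive off-diagonal entries. We may therefore take all components of $\psi$ nonnegative.

Put $\varepsilon=-E_0\ge0$ and $R=(H_f+1+\varepsilon)^{-1}$. The eigenvalue equation gives $\psi_{\rm o}=R\varphi\psi_{\rm e}$. Define

$$
\alpha_k=\langle\psi_{\rm o},b_k^\dagger\psi_{\rm e}\rangle=\langle\sigma_-b_k\rangle,\qquad
\beta_k=\langle\psi_{\rm o},b_k\psi_{\rm e}\rangle=\langle\sigma_+b_k\rangle .
$$

The operator $R$ is diagonal. Its entries are at most $1$, and at most $1/(1+\Omega_k)$ when mode $k$ is occupied. Since all components are nonnegative,

$$
p=\langle\psi_{\rm o},R\varphi\psi_{\rm e}\rangle\le\sum_k\gamma_k\Big(\frac{\alpha_k}{1+\Omega_k}+\beta_k\Big).
$$

Pairing (3.3) with $X\psi$ and with $LX\psi=(\sigma_+-\sigma_-)\psi$ gives

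$$
\alpha_k+\beta_k=\gamma_kT_k,\qquad \alpha_k-\beta_k=\gamma_k(1-\Omega_kT_k).
$$

Hence

$$
p\le\sum_k\lambda_k\,\frac{(2+\Omega_k+\Omega_k^2)\,\Omega_kT_k-\Omega_k^2}{8(1+\Omega_k)}. \tag{3.17}
$$

For one atom, $m_0=m_2=1$. Cauchy–Schwarz gives $m^2\le\int\frac{E}{E+\Omega_k}d\mu\int E(E+\Omega_k)\,d\mu$, that is,

$$
\Omega_kT_k\le1-\frac{m^2}{1+m\Omega_k}. \tag{3.18}
$$

Since $\sum_k\lambda_k\le1$ and $p>0$, at least one of the fractions in (3.17) is at least $p$. Call the corresponding frequency $\Omega$. Inserting (3.18) and $p=(1-m)/2$ and clearing denominators, we obtain

$$
(3m^2+2m-3)\,\Omega\ge2(1-m)^2+3m(1-m)\Omega^2.
$$

The arithmetic–geometric mean inequality eliminates $\Omega$:

$$
3m^2+2m-3\ge\sqrt{24\,m(1-m)^3}.
$$

For $m\le0.7$ the left side is negative. On $[0.7,0.78]$ it is below $0.39$, while the right side exceeds $0.44$. Thus $m>0.78$, so $p<0.11$ and $S<h_2(0.11)=0.4999\ldots$

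**(b), upper bound.** For a single mode, $R\le1/(1+\Omega)$ on every odd Fock state. The same argument then gives

$$
p\le\frac{\gamma(\alpha+\beta)}{1+\Omega}=\frac{\lambda\,\Omega T}{4(1+\Omega)}. \tag{3.19}
$$

With (3.18), this becomes $(2m^2+m-2)\Omega\ge(1-m)^2+2m(1-m)\Omega^2$. Hence

$$
2m^2+m-2\ge\sqrt{8m(1-m)^3}.
$$

The left side is negative for $m\le0.7$. On $[0.7,0.825]$ it is below $0.187$, while the right side exceeds $0.188$. Thus $p<0.0875$ and $S<0.429$.

**(b), lower bound.** Let $c_j>0$ be the amplitude of $j$ photons, and let $\delta_j=j\Omega+(1-(-1)^j)/2$. Then

$$
(\delta_j+\varepsilon)c_j=\gamma\big(\sqrt j\,c_{j-1}+\sqrt{j+1}\,c_{j+1}\big). \tag{3.20}
$$

Take $\lambda=1$ and $\Omega=4/5$, so that $\gamma^2=1/5$. Restrict $H+0.12$ to the first four states of this chain. Gaussian elimination from the last row has three positive pivots, followed by

$$
0.12-\cfrac{0.2}{1.92-\cfrac{0.4}{1.72-0.6/3.52}}<0.
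$$

Therefore $\varepsilon>0.12$, and $c_1^2/c_0^2=5\varepsilon^2>0.072$.

For $r_j=c_j/(\gamma c_{j-1})$, equation (3.20) reads

$$
\delta_j+\varepsilon=\frac{\sqrt j}{r_j}+\frac{\sqrt{j+1}}5\,r_{j+1}.
$$

If $r_j>1$ for some $j\ge3$, then $r_{j+1}>(4j-5\sqrt j)/\sqrt{j+1}>1$. Iterating gives $r_j\to\infty$, which contradicts normalizability. So $r_j\le1$ for $j\ge3$. The recursion then gives $r_3\le\sqrt3/3.12<0.56$ and $r_2<\sqrt2/1.52<1$.

Consequently $c_j^2\le c_{j-1}^2/5$ for all $j\ge2$, and

$$
p\ge c_1^2\ge\Big(\frac1{0.072}+\frac54\Big)^{-1}>0.066.
$$

Since $h_2(0.066)>0.35$, the claim follows.

**(c)** The upper bound is (3.19) with $\Omega T\le1$. For the lower bound, (3.20) gives $c_1\ge\gamma c_0/(1+\Omega+\varepsilon)$. We have $\varepsilon\le\frac14$ because $H\ge-\lambda/4$. By (3.3),

$$
c_0^2\ge1-\langle b^\dagger b\rangle\ge1-\frac1{4\Omega}.
$$

Now $p\ge c_1^2$ gives (3.16). At resonance both sides of (3.16) equal $1/(8g)+O(g^{-2})$, and $h_2(p)=p\log(e/p)+O(p^2)$. ∎

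Part (c) supplies the rate of the decay observed in [4]. Part (a) shows that neither detuning nor additional modes can restore the maximally entangled state.

### 3.4 Entanglement of $N$ Atoms

Write $h[F]=-\int F\log F$ for a probability density $F$. We use three published inequalities.

**(I) Frank–Lieb [16].** For an oscillator state $\rho$ whose densities $\rho_x$ and $\rho_k$ of $x$ and $k=-i\partial_x$ have finite variance,

$$
S(\rho)\le h[\rho_x]+h[\rho_k]-\log2\pi .
$$

Since Gaussians maximize $h$ at fixed variance, this implies

$$
S(\rho)\le\log\frac e2+\frac12\log\big(\langle X_0^2\rangle\langle Y_0^2\rangle\big). \tag{3.21}
$$

**(II) Winter [17].** If two oscillator states have $\langle n\rangle\le\bar n$ and trace distance at most $\delta\le\frac12$, their entropies differ by at most $2\delta\log\big(e(1+\bar n/\delta)\big)+h_2(\delta)$.

**(III) Araki–Lieb–Thirring [18].** For positive operators $A,B$ and $z\ge1$, $\operatorname{Tr}(BAB)^z\le\operatorname{Tr}B^zA^zB^z$.

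**Theorem 2.** *For every $N$ and every cavity,*

$$
S\le\tfrac16\log N+2.3. \tag{3.22}
$$

*There is an $N_0$, independent of the cavity, such that $2.3$ may be replaced by $0.21$ for $N\ge N_0$.*

*Proof.* Using $1-\sqrt{1-y}\le y$ and $n\le N$, we find

$$
\|(d-J)\psi\|^2\le\frac{N-1}{N^2}\langle n^2\rangle,\qquad
\|(d^\dagger-J^\dagger)\psi\|^2\le\frac{N+1}{N^2}\langle n^2\rangle .
$$

By (3.7), it follows that

$$
\|Y_0\psi\|\le\sqrt{m_2}+2\sqrt{\langle n^2\rangle/N}\le2.
$$

Also $\langle X_0^2\rangle\le4\nu+2$. Hence (3.21) gives

$$
S\le\log e+\tfrac12\log(4\nu+2). \tag{3.23}
$$

By Proposition 1, $4\nu+2\le(2^{1/3}+2)N^{1/3}$. This proves (3.22).

For the sharper constant, split $\mu$ at $E_c=N^{-1/6}$ and put $W=\int_{E\le E_c}E\,d\mu\in[0,1]$. Cauchy–Schwarz, applied below $E_c$ for $m_0$ and above $E_c$ for $m_2$, gives

$$
4\nu\le m_0\le\sqrt{Wm_{-1}}+N^{1/6},\qquad m_2\le N^{-1/6}+\sqrt{(1-W)m_3}.
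$$

We know that $m_{-1}\le N/(2\nu)$ and $m_3\le1+O(N^{-2/3})$. If $4\nu>(2WN)^{1/3}$, the first square root is at most $(2WN)^{1/3}$. So in all cases

$$
4\nu\le(2WN)^{1/3}+N^{1/6},\qquad m_2\le\sqrt{1-W}+o(1).
$$

Pass to $\psi'=f\psi/\|f\psi\|$. By (3.10) and (II), this changes the entropy by $o(1)$. By (3.9) and (3.10),

$$
\langle X_0^2\rangle_{\psi'}\le(4\nu+2)(1+o(1)),\qquad \langle Y_0^2\rangle_{\psi'}\le m_2+o(1).
$$

All these errors are uniform in the cavity. Equation (3.21) now gives

$$
S\le\log\frac e2+\frac12\log\Big[(2N)^{1/3}\big(W^{1/3}(1-W)^{1/2}+o(1)\big)\Big]+o(1).
$$

The function $W^{1/3}(1-W)^{1/2}$ is largest at $W=2/5$. The resulting constant is $0.2048\ldots<0.21$. ∎

We now show that this growth is attained, and identify the best single-mode cavity. Put $s(t)=h[u_t^2]$.

**Theorem 3.** *(a) For a single mode, uniformly in the critical window,*

$$
S=\frac16\log N+s(t)+\frac16\log w+\frac14\log(1-w)+\frac12\log\frac e\pi-\frac56+O\big(N^{-1/24}\log N\big). \tag{3.24}
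$$

*(b) The supremum of $S$ over all single-mode cavities is $\frac16\log N+c_*+o(1)$, where*

$$
c_*=s(0)+\frac16\log\frac25+\frac14\log\frac35+\frac12\log\frac e\pi-\frac56 . \tag{3.25}
$$

*This value is reached, up to $o(1)$, at $\lambda=1$ and $\Omega^2=2/3$.*

*Proof.* **(a)** Both $\psi$ and $\Phi$ have $\langle n\rangle=O(N^{1/3})$. By Proposition 2 and (II), their entropies differ by $O(N^{-1/24}\log N)$.

Tracing out $\zeta$ in $\Phi$ gives

$$
\rho=U(x)\,2\pi G(k)\,U(x),
$$

where $G=|\hat\chi|^2$ is the centered Gaussian density of variance $\theta/4$. By (III),

$$
\operatorname{Tr}\rho^z\le(2\pi)^{z-1}\int U^{2z}\int G^z\qquad(z>1).
$$

Taking logarithms, dividing by $1-z$ and letting $z\downarrow1$ gives

$$
S(\rho)\ge h[U^2]+h[G]-\log2\pi .
$$

The position density of $\rho$ is $U^2$, and its momentum variance is $\|\chi'\|^2+\|U'\|^2=\theta/4+O(\ell^{-2})$. Hence (I) gives the reverse inequality up to $O(\ell^{-2})$.

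Finally, $h[U^2]=s(t)+\log\ell$ and $h[G]=\frac12\log(\pi e\theta/2)$. Inserting (3.11) and $\lambda=1+O(N^{-2/3})$ gives (3.24).

**(b)** Part (a) with $t=0$ and $w=2/5$ gives the lower bound. For the upper bound, consider any sequence of cavities with $S\ge\frac16\log N-O(1)$. We first show that it lies in the critical window.

*The coupling.* By (3.23) and Proposition 1, $\nu$ is of exact order $N^{1/3}$. By (3.5) and (3.7), so is $m_0$. Hence $1-\lambda\le m_0^{-2}=O(N^{-2/3})$.

*Small frequencies.* We have $\langle q\psi,Lq\psi\rangle=\Omega$. Cauchy–Schwarz, (3.4) and (3.8) therefore give

$$
\langle q^2\rangle^2\le1+\lambda m_{-1}\le\frac1{1-\lambda m}\le\frac N{2\nu}.
$$

Since $E_0\le0$, we also have $\nu\le\gamma\langle Xq\rangle$. Thus

$$
4\nu^2\le\Omega\,m_0\langle q^2\rangle=O(\Omega N^{2/3}),
$$

and $\Omega$ is bounded away from zero.

*Large frequencies.* Let $\Omega\ge1$. Equation (3.3) gives $\langle b^\dagger b\rangle\le m_0/(4\Omega)$, so $\langle q^2\rangle\le2+m_0/\Omega$. Equation (3.12) and $E_0\le0$ give $\|(b^\dagger-b)\psi\|^2\le2+2/\Omega\le4$. Applying (3.21) to the field, we obtain

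$$
S\le\log e+\tfrac12\log(2+m_0/\Omega).
$$

Hence $\Omega$ is bounded above, and (3.24) applies.

The terms of (3.24) that depend on $w$ are largest at $w=2/5$. It remains to prove $s(t)\le s(0)$ for $t>0$.

The Wronskian $V=u_t'u_0-u_tu_0'$ vanishes at $0$ and at $\infty$, and

$$
V'=\big(ty^2-e_t+e_0\big)u_tu_0 .
$$

On $y>0$ this derivative changes sign once, from negative to positive. So $V\le0$ there, and $u_t/u_0$ decreases with $|y|$. The same argument, applied to $u_0''=(y^4-e_0)u_0$, shows that $u_0$ decreases with $|y|$.

Gibbs' inequality, followed by Chebyshev's integral inequality for the measure $u_0^2\,dy$, now gives

$$
s(t)\le-\int u_t^2\log u_0^2\le-\int u_0^2\log u_0^2=s(0).\qquad ∎
$$

**Size of the constant.** The two lowest eigenvalues of $-\partial_y^2+y^4$ are $e_0=1.06036\ldots$ and $e_0'=3.79967\ldots$ [19]. The virial theorem gives $\|u_0'\|^2=2e_0/3$, and the TRK sum rule gives $\langle y^2\rangle\le1/(e_0'-e_0)$. Stam's inequality [20] and the Gaussian entropy bound read

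$$
\frac12\log\frac{\pi e}{2\|u_0'\|^2}\le s(0)\le\frac12\log\big(2\pi e\langle y^2\rangle\big).
$$

Thus $1.297<s(0)<1.321$, and $-0.05<c_*<-0.02$. Together with Theorem 2, this gives for all sufficiently large $N$

$$
\tfrac16\log N-0.05\ \le\ \sup_{\text{all cavities}}S\ \le\ \tfrac16\log N+0.21 . \tag{3.26}
$$

**Comparison with the thermodynamic limit.** For large $t$, $u_t$ approaches a Gaussian. The main term of (3.24) then becomes

$$
\log e+\frac14\log\frac{w(1-w)}{16(1-\lambda)},
$$

which agrees with the near-critical expression obtained at $N=\infty$ in [12].

**Role of the detuning.** For one mode, $1-\lambda\ge\omega_c^2/\Omega^2$. Proposition 1 and (3.3) therefore give $\langle b^\dagger b\rangle\le1/(4\omega_c)$ for every $N$ and $g$. At resonance, $S$ is at most the entropy of a thermal mode with mean occupation $1/4$, which is below $0.91$ bit. Unbounded growth with $N$ thus requires a cavity far below resonance. In the variables of (2.1), the optimum of Theorem 3 is approached with $\kappa=1$, $\omega_c\ll N^{-1/3}$ and $4Ng^2\omega_c\to2/3$.

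## 4 Conclusion

We have turned the suppression of entanglement by the $A^2$ term into bounds that hold at every coupling and for any number of modes. One atom shares less than half a bit with the field. For $N$ identical atoms, the largest possible entanglement grows as $\frac16\log_2N$. Its additive constant is determined exactly for single-mode cavities, and to within $0.26$ bit for arbitrary cavities.

Two constants remain undetermined. The supremum for one atom lies between $0.35$ and $0.5$, and we have not shown whether several modes can improve on $c_*$.

The results concern identical atoms and the two-level Coulomb-gauge Hamiltonian (2.1). Light–matter entanglement depends on the gauge, and the accuracy of the two-level truncation for a real emitter is a separate question [21].
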